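\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Gd}{\overline{G}{}^{\vee}}
\newcommand{\dbv}{d^{(n)}_{BV,G}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\AZ}{\mathrm{AZ}}
\newcommand{\WF}{\mathrm{WF}^{\mathrm{geo}}}
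\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spe}{\mathrm{spe}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A uniform proof of the wavefront bound]{A uniform proof of the wavefront bound for genuine Iwahori-spherical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Wang bounded the geometric wavefront sets of genuine Iwahori-spherical representations with positive real Satake parameters by the covering Barbasch--Vogan duality. They also proved equality in type $A$ and in certain exceptional cases. We give a shorter proof of their full theorem. A single argument, modelled on the Weyl denominator formula, replaces the partition calculus for classical groups and the computer calculation for exceptional groups.
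\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a split reductive $p$-adic group and let
$$\mu_n\hookrightarrow \Gb\twoheadrightarrow G$$
be a Brylinski--Deligne cover of degree $n$. The size of an irreducible genuine representation $\pi$ of $\Gb$ is measured by its geometric wavefront set $\WF(\pi)$. This is the set of maximal geometric nilpotent orbits that contribute to the local character expansion of $\pi$.

When $n=1$, Ciubotaru--Kim \cite{CK} and Hazeltine--Liu--Lo--Shahidi \cite{HLLS} predicted a bound for this set in terms of the Aubert--Zelevinsky involution $\AZ$ and the Langlands correspondence. For Iwahori-spherical representations with real infinitesimal character, the bound is an equality by Ciubotaru--Mason-Brown--Okada \cite{CMBO}. For general $n$, Gao--Liu--Lo--Shahidi \cite{GLLS} introduced a covering Barbasch--Vogan duality $\dbv$ and conjectured that
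\begin{equation}\label{E:bound}
\WF(\AZ(\pi))\le \dbv(\OO(\phi_\pi)),
\end{equation}
where $\OO(\phi_\pi)$ is the nilpotent orbit of the $L$-parameter of $\pi$. Theta representations had been treated by Karasiewicz--Okada--Wang \cite{KOW}. For later work on covers of general linear groups see \cite{GWZ}, and for the same duality in the theory of vertex algebras see \cite{SYZ}.

\subsection{Main results}
Our purpose is to give a simpler proof of the following theorem of Gao and Wang \cite[Theorem 1.1]{GW}.

\begin{thm}\label{T:main}
Let $p$ be sufficiently large, and let $\pi=\pi(s,u,\tau)\in\Irr_\iota(\Gb)^I$ have positive real Satake parameter $s$. Then \eqref{E:bound} holds. It is an equality in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ is of type $A$;
\item[(ii)] $G$ is of exceptional type, $\tau=\one$, and the orbit of $u$, regarded as an orbit for $G$, belongs to the image of $\dbv$.
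\end{enumerate}
\end{thm}

In \cite{GW} the theorem is reduced to an inequality for truncated inductions. That inequality is checked with partitions in each classical type and by computer in the exceptional types. The check also relies on the explicit formulas, the tables and the order-reversing property established in \cite{GLLS}.

We keep the reduction, with a shorter proof, and then work directly from the definition of $\dbv$ by a maximal ideal $J\subset U(\mathfrak g)$. The idea is easiest to see for theta representations. Let $f$ be the Weyl denominator of the modified root system of $\Gb$. Written as a product, $f$ shows its leading term at each vertex of the apartment, and these leading terms generate the Springer representations that compute the wavefront set. Written as an alternating sum, $f$ is a combination of character numerators of $\mathfrak g$-modules killed by $J$. The Taylor series of such a numerator can detect only orbits in the variety of $J$ (Lemma \ref{L:van}), and the bound follows.

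For a general parameter, solutions of a Knizhnik--Zamolodchikov (KZ) equation take the place of $f$. Proposition \ref{P:KZ} replaces the product formula, and Lemma \ref{L:sum} replaces the sum formula. The equality (ii) then comes from a symmetry between $G$ and $\Gd$. The only explicit formula for $\dbv$ that we use is the one in type $A$, and only for (i).

\subsection{Acknowledgement of sources}
The formula in Proposition \ref{P:WF} is that of \cite{GW}, which builds on \cite{KOW,CMBO}. The criterion for equality in \S\ref{SS:end} and the distribution of columns in type $A$ also come from \cite{GW}. No result of \cite{GW} is assumed below.

Lemma \ref{L:van} is a variant, at a semisimple element, of the link between characters and characteristic classes due to Joseph and to Borho--Brylinski--MacPherson \cite{BBM}. The comparison of KZ exponents with fake degrees is Opdam's idea \cite{Op1}. That KZ solutions at parameter one should be characters of highest weight modules is in the spirit of the quantum Hikita conjecture \cite{KMP}. The argument for theta representations recalls the use of Weyl's dimension formula to bound support varieties in \cite{NPV}.

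The results quoted in \S\S\ref{SS:Spr}--\ref{SS:KZ} are classical and do not involve covers. Some of them, notably (S4), which \cite{GW} also uses, were first proved type by type.

\section{Preliminaries}

Let $F$ be a $p$-adic field with ring of integers $\mathfrak o$ and residue cardinality $q$. We assume that $\mu_n\subset F$, that $p\nmid n$, and that $p$ is large enough for \cite[Theorem 2.22]{KOW}. Geometric nilpotent orbits are identified with complex ones and are ordered by closure.

\subsection{Covering groups and dual groups}
Let $\mathbf G$ be split, with maximal torus $\mathbf T$, root datum $(X,\Phi;Y,\Phi^\vee)$ and Weyl group $W$. We write $r_\alpha$ for reflections and $\eps$ for sign characters. As in \cite{GW}, the cover $\Gb$ of $G=\mathbf G(F)$ is attached to a pair $(D,\boldsymbol\eta)$ with $\boldsymbol\eta$ trivial. Let $Q$ be its quadratic form and $B_Q$ the associated bilinear form. Put
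\begin{gather*}
V=Y\otimes\R,\qquad n_\alpha=n/\gcd(n,Q(\alpha^\vee)),\qquad Y_{Q,n}=\{y\in Y: B_Q(y,Y)\subseteq n\Z\},\\
R=\{\alpha/n_\alpha:\alpha\in\Phi\}\subset V^*,\qquad R^\vee=\{n_\alpha\alpha^\vee:\alpha\in\Phi\}\subset V.
\end{gather*}
The dual group $\Gd$ has character lattice $Y_{Q,n}$, roots $R^\vee$ and Cartan subalgebra $V_\C^*$. It is the Langlands dual of a split linear group $G_{Q,n}$. The complex group $G_\C$ with the root datum of $\mathbf G$ has Lie algebra $\mathfrak g$ and Cartan subalgebra $V_\C$.

For a vector $x$ we abbreviate $\hat x=2\pi\sqrt{-1}\,x$. For $x\in V$ let $L_x\subseteq G_\C$ be the connected centralizer of $\exp\hat x$. Its roots are $\Phi_x=\{\alpha\in\Phi:\alpha(x)\in\Z\}$, and $x$ is hyperspecial if $\Phi_x=\Phi$. We write $\Sat$ for saturation of orbits from $L_x$ to $G_\C$. For $x\in V$ and $\mu\in V^*$ set
$$W'_x=\langle r_\alpha:\alpha(x)\in n_\alpha\Z\rangle,\qquad W[\mu]=\langle r_\alpha:\mu(\alpha^\vee)\in\Z\rangle .$$

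Let $\HH$ be a connected complex reductive group. A subgroup of its Weyl group $W_\HH$ is \emph{integral for $\HH$} if it is generated by the reflections in all coroots of $\HH$ on which some real weight is integral. A parabolic subgroup of an integral subgroup is again integral: add to the weight a generic vector fixed by that parabolic subgroup.

\begin{lm}\label{L:int}
The group $W'_x$ is integral for both $\Gd$ and $L_x$. Moreover,
$$\mathscr W:=\{W'_x: x\text{ hyperspecial}\}=\{W[\mu]:\mu(R^\vee)\subseteq\Z\}.$$
\end{lm}
\begin{proof}
For $\Gd$ use the weight $x$. For $L_x$ use $\mu=B_Q(x,\cdot)/n$. Indeed, if $\alpha\in\Phi_x$, then $\mu(\alpha^\vee)=Q(\alpha^\vee)\alpha(x)/n$ is an integer exactly when $n_\alpha\mid\alpha(x)$. This also proves the inclusion $\subseteq$.

For the other inclusion we may take $\Phi$ irreducible. Let the short and long roots have squared lengths $2$ and $2c$, where $c\in\{1,2,3\}$. The values $n_s,n_l$ of $n_\alpha$ on them satisfy $n_s=n_l/\gcd(n_l,c)$. Given $\mu$, choose $x$ with $\alpha(x)=n_s(\alpha,\mu)$ for all $\alpha$. Then $\alpha(x)=k_\alpha\,\mu(n_\alpha\alpha^\vee)$, where $k_\alpha=1$ for short roots and $k_\alpha=c/\gcd(n_l,c)$ for long roots. Since $k_\alpha$ is an integer prime to $n_\alpha$, the point $x$ is hyperspecial and $W'_x=W[\mu]$.
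\end{proof}

\subsection{Hecke algebras and parameters}
Fix $\iota:\mu_n\hookrightarrow\C^\times$, a splitting of $\Gb$ over $\mathbf G(\mathfrak o)$, and the Iwahori subgroup $I$ of the fundamental alcove $\mathfrak c$. We recall some facts from \cite{Sav,GGK} and \cite[\S2]{KOW}.

The genuine pro-$p$ Iwahori--Hecke algebra $\mathcal H$ contains an idempotent $\ee_\chi$ for each genuine depth-zero character $\chi$ of $\overline{\mathbf T(\mathfrak o)}$. After a choice of lifts, it contains an invertible element $T_w$ for each $w\in W\ltimes Y$. Writing $\doteq$ for equality up to a nonzero scalar, we have $T_w\ee_\chi=\ee_{w\chi}T_w$ and
\begin{equation}\label{E:rel}
\begin{aligned}
T_wT_{w'}\ee_\chi&\doteq T_{ww'}\ee_\chi&&\text{if }\ell(ww')=\ell(w)+\ell(w'),\\
T_r^2\ee_\chi&\doteq\ee_\chi&&\text{if $r$ is a simple affine reflection and }r\chi\ne\chi.
\end{aligned}
\end{equation}
Let $\chi_0$ be the genuine character trivial on $\mathbf T(\mathfrak o)$. Its stabilizer is $W\ltimes Y_{Q,n}$, and it kills the coroot of the affine root $\alpha+k$ exactly when $n_\alpha\mid k$. The algebra $\ee_{\chi_0}\mathcal H\ee_{\chi_0}$ is isomorphic to the Iwahori--Hecke algebra of $G_{Q,n}$, with $T_w\ee_{\chi_0}$ going to a multiple of the basis element indexed by $w$. In this way each irreducible genuine Iwahori-spherical representation $\pi\in\Irr_\iota(\Gb)^I$ acquires a Kazhdan--Lusztig--Reeder parameter $(s,u,\tau)$ in $\Gd$, and $\OO(\phi_\pi)$ is the orbit of $\log u$.

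\subsection{Truncated induction and Springer correspondence}\label{SS:Spr}
For an irreducible representation $\rho$ of a Weyl group, let $\rho^\spe$ be the special member of its family. Let $b(\rho)$ be the first degree in which $\rho$ occurs among polynomials on a Cartan subalgebra $\mathfrak h$. In degree $b(\rho^\spe)$ there is a unique copy of $\rho^\spe$, which we denote by $P_{\mathfrak h}(\rho)$.

Let $\HH$ have Cartan subalgebra $\mathfrak h$, and let $N$ be a nilpotent element with orbit $\OO_N$ and Springer fibre $\BB_N^\HH$. Let $\II_N^\HH\subset\C[\mathfrak h]$ be the kernel of the natural $W_\HH$-equivariant map $\C[\mathfrak h]\to H^*(\BB_N^\HH)$. It is a homogeneous ideal. We normalize the Springer correspondence so that the trivial representation has the regular orbit. We write $E_{\OO}$ for the representation attached to $\OO$ and the trivial local system. The following facts are known.
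\begin{enumerate}
\item[(S1)] Every constituent of $H^*(\BB^\HH_N)$ has Springer orbit $\ge\OO_N$. The representation $E_{\OO_N}$ first occurs in $\C[\mathfrak h]$ in degree $\dim\BB_N^\HH$, with multiplicity one, and this copy injects into $H^*(\BB_N^\HH)$. See \cite{BM,BBM}.
\item[(S2)] If $N$ lies in the Lie algebra of a Levi subgroup $M$, then $H^*(\BB_N^\HH)\simeq\Ind_{W_M}^{W_\HH}H^*(\BB_N^M)$ as ungraded modules \cite{Lu04}.
\item[(S3)] Let $N$ be even and let $W^0$ be the stabilizer of its neutral element. Then $E_{\OO_N}=j_{W^0}^{W_\HH}\eps$. It occurs once in $\Ind_{W^0}^{W_\HH}\eps$, and no other constituent has Springer orbit $\ge\OO_N$. This is \cite{BM} applied to the Jacobson--Morozov resolution $T^*(\HH/\mathsf P)\to\overline{\OO_N}$.
\item[(S4)] Let $W'$ be integral for $\HH$ and let $\rho\in\Irr(W')$. The module $j_{W'}^{W_\HH}\rho^\spe$ generated by $P_{\mathfrak h}(\rho)$ is $E_\OO$ for an orbit $\OO=:\OO_\HH(\rho)$ \cite[\S13.3]{Lu84}. Every constituent of $\Ind_{W'}^{W_\HH}\rho$ has Springer orbit $\le\OO_\HH(\rho)$ \cite[Proposition 4.3]{AA}.
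\end{enumerate}
We write $\OO_G(\rho)$ for $\OO_{G_\C}(\rho)$.

\begin{lm}\label{L:Spr}
For $\rho$ as in {\rm(S4)}, the following are equivalent:
\begin{enumerate}
\item[(a)] $\OO_\HH(\rho)\ge\OO_N$;
\item[(b)] $P_{\mathfrak h}(\rho)\not\subseteq\II_N^\HH$;
\item[(c)] $\rho^\spe$ occurs in $H^*(\BB_N^\HH)$;
\item[(d)] some member of the family of $\rho$ occurs in $H^*(\BB_N^\HH)$.
\end{enumerate}
\end{lm}
\begin{proof}
A cohomology class of the flag variety that vanishes on $\BB_N^\HH$ vanishes on a neighbourhood, and hence on all nearby Springer fibres. Thus $\II_N^\HH\subseteq\II_{N'}^\HH$ whenever $\OO_N\le\OO_{N'}$, and (a) implies (b) by (S1). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. Finally (d) implies (a) by (S1) and (S4).
\end{proof}

We also need a slight modification of tensoring with $\eps$. The substitution $\mathbf q^{1/2}\mapsto-\mathbf q^{1/2}$ permutes the irreducible characters of the generic Hecke algebra of a Weyl group. Let $\rho^\dag$ be the image of $\rho\otimes\eps$ under this permutation, and extend $\dag$ additively. For irreducible Weyl groups, the permutation only interchanges the two members of three families, of dimensions $512$ in $E_7$ and $4096$ in $E_8$. We use the following properties; see \cite[Chapters 11, 13]{Car} and \cite[\S\S5.11--5.12]{Lu84}.
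\begin{enumerate}
\item[(S5)] The involution $\dag$ commutes with parabolic induction and restriction. The representations $\rho^\dag$ and $\rho\otimes\eps$ have the same family and the same Springer orbit. If $\sigma$ is special, then so is $\sigma^\dag$, and the sum of all reflections acts on $\sigma$ by $b(\sigma^\dag)-b(\sigma)$.
\end{enumerate}

\subsection{Covering Barbasch--Vogan duality}
For $\mu\in V^*$ let $J_\mu\subset U(\mathfrak g)$ be the maximal ideal with infinitesimal character $\mu$. Its associated variety is the closure of an orbit $\OO(\mu)$. If an orbit $\OO^\vee$ of $\Gd$ has neutral element $2\lambda\in V^*$, then by \cite[Definition 2.1]{GLLS}
$$d(\OO^\vee):=\dbv(\OO^\vee)=\OO(\lambda).$$
The partition formulas and tables used in \cite{GW} are the evaluation of this definition carried out in \cite{GLLS}.

Let $W^0_\mu$ be the stabilizer of $\mu$, and let $\delta_\mu\in\Sym(V)$ be the product of the positive coroots killed by $\mu$. Under $W[\mu]$, the polynomial $\delta_\mu$ generates the special representation $\sigma_\mu=j_{W^0_\mu}^{W[\mu]}\eps$. The \emph{numerator} of a highest weight module is its character multiplied by $\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$. It is a finite sum of exponentials, which we view as a function on $V_\C$. The following is due to Joseph and Barbasch--Vogan \cite{Jos}, \cite[\S5]{BV}; see \cite[\S3]{BMSZ} for an account that includes nonintegral weights.
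\begin{enumerate}
\item[(J)] One has $\OO(\mu)=\OO_G(\sigma_\mu\otimes\eps)$. The $(\sigma_\mu\otimes\eps)$-isotypic part of the span of $\{e^{w\mu}:w\in W[\mu]\}$ consists of linear combinations of numerators of simple highest weight modules killed by $J_\mu$.
\end{enumerate}

\subsection{Knizhnik--Zamolodchikov equations}\label{SS:KZ}
Let $M\subseteq\Gd$ be a Levi subgroup containing the maximal torus, with coroots $R_M\subseteq R$. The graded Hecke algebra $\mathbb H$ is generated by $W_M$ and $\Sym(V_\C)$, with relations $r_av-r_a(v)r_a=-a(v)$ for simple $a\in R_M$ and $v\in V_\C$. Put $\tilde v=v+\frac12\sum_{a\in R_M^+}a(v)r_a$, so that $w\tilde vw^{-1}=\widetilde{wv}$.

For a finite-dimensional $\mathbb H$-module $Z$, consider functions $\Psi_m$ on $V_\C$, depending linearly on $m\in Z$, such that
\begin{equation}\label{E:KZ}
\partial_v\Psi_m=\Psi_{\tilde vm}+\frac12\sum_{a\in R_M^+}a(v)\coth(a/2)\,\Psi_{r_am}.
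\end{equation}
For a root subsystem $R'\subseteq R$ and a $W(R')$-module $Z$, the rational analogue is
\begin{equation}\label{E:rKZ}
\partial_v\Psi_m=\sum_{a\in R'^+}\frac{a(v)}{a}\,\Psi_{r_am}.
\end{equation}
We quote three results.
\begin{enumerate}
\item[(K1)] The system \eqref{E:KZ} is integrable away from its poles, so it has $\dim Z$ independent local solutions. If $Z$ has central character $\lambda$ and $m$ is fixed by $W_M$, then $\partial(\varphi)\Psi_m=\varphi(\lambda)\Psi_m$ for all $\varphi\in\Sym(V_\C)^{W_M}$. This is the Matsuo--Cherednik correspondence at multiplicity one \cite{Che}, \cite[\S\S2--3]{Op2}.
\item[(K2)] The solutions of \eqref{E:rKZ} are rational functions. Under $(w\Psi)_m=\Psi_{w^{-1}m}\circ w^{-1}$ they form a $W(R')$-module isomorphic to $Z^\dag$ \cite{Op1}.
\item[(K3)] Let $N\in\mathrm{Lie}\,M$ be nilpotent, with neutral element $2\lambda\in V^*$ in $\mathrm{Lie}\,M$. There is an $\mathbb H$-module with central character $\lambda$ and an increasing $W_M$-stable filtration, raised by one by $V$, whose associated graded module over $W_M\ltimes\Sym(V_\C)$ is $H^*(\BB_N^M)$. It is the $\C^\times$-equivariant cohomology of $\BB_N^M$ with the equivariant parameter specialized \cite[\S8]{Lu88}.
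\end{enumerate}

To compare normalizations in (K1), conjugate Cherednik's operators of multiplicity one by the Weyl denominator. Then $w$ acts by $\eps(w)w$, the element $\tilde v$ acts by $\partial_v+\frac12\sum a(v)\coth(a/2)r_a$, and $\varphi$ acts on anti-invariant functions by $\partial(\varphi)$. Equation \eqref{E:KZ} expresses the $\mathbb H$-linearity of $m\mapsto\Psi_m$. In (K2), division by $\prod_{a\in R'^+}a$ gives the usual rational KZ system at parameter one, whose monodromy is the Hecke algebra deformation of $Z$ at $\mathbf q^{1/2}=-1$.

\section{Geometric wavefront sets for \texorpdfstring{$\Irr_\iota(\Gb)^I$}{Iwahori-spherical representations}}

\subsection{A formula for the geometric wavefront set}
Let $\pi=\pi(s,u,\tau)$ with $s$ positive real. Put $\pi'=\AZ(\pi)$ and $N=\log u$. We start from three known results.
\begin{enumerate}
\item[(W1)] For a vertex $x_0$ of $\mathfrak c$, let $\pi'_{x_0}$ be the space of vectors fixed by the pro-$p$ radical of the parahoric subgroup at $x_0$. It is a representation of a finite reductive group with roots $\Phi_{x_0}$. The set $\WF(\pi')$ consists of the maximal elements among the saturations of the Kawanaka wavefront sets of the constituents of the $\pi'_{x_0}$ \cite[Theorem 2.22, Lemma 2.23]{KOW}. Each such constituent lies in the principal series of some $\chi\in(W\ltimes Y)\chi_0$ \cite[Propositions 3.5, 3.6]{HW}.
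\item[(W2)] Let $\Omega$ be an irreducible representation of a split finite reductive group $\HH$ in the principal series of $\chi$. Let $W'$ be generated by the reflections in the coroots killed by $\chi$. Regard $\Omega^{(B,\chi)}$ as a module over the Hecke algebra of $W'$, and let $\rho$ be any constituent of its specialization at $q=1$. Then $\Omega$ has Kawanaka wavefront set $\OO_\HH(\rho\otimes\eps)$; see \cite[Proposition 12.6]{Lu84}, \cite[Theorem 11.2]{Lu92} and \cite[\S14]{Tay}. (If the centre is disconnected, pass to a regular embedding. The endomorphism algebra of the principal series becomes the Hecke algebra of $W'$, and $\Omega$ occurs in the restriction of the representation attached to $\rho$.)
\item[(W3)] There is a $W$-submodule $\Pi\subseteq H^*(\BB_N^{\Gd})$ with the following property. For $x$ in the closed fundamental alcove of $G_{Q,n}$, the restriction of $(\pi')^I$ to the parahoric Hecke algebra at $x$ specializes at $q=1$ to $\Pi|_{W'_x}$. If $\tau=\one$, then $\Pi$ contains $E_{\OO_N}$. This is a statement about the linear group $G_{Q,n}$; see \cite[\S\S2--3]{CMBO}.
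\end{enumerate}

\begin{prop}\label{P:WF}
With $x$ running over all vertices of the apartment $V$ of $G$,
$$\WF(\AZ(\pi))=\max\big\{\Sat\,\OO_{L_x}(\rho^\dag):\ \rho\in\Irr(W'_x)\text{ occurs in }\Pi\big\}.$$
\end{prop}
\begin{proof}
Fix $x_0$ and $\chi$ as in (W1). Choose $g\in W\ltimes Y$ of minimal length with $g\chi_0=\chi$, and put $x=g^{-1}x_0$. We realize $W'_x$ by affine reflections fixing $x$. The group $W'$ of (W2) is then $gW'_xg^{-1}$.

Take a reduced expression $g=\omega r_k\cdots r_1$ with $\ell(\omega)=0$. By minimality, each $r_i$ moves $r_{i-1}\cdots r_1\chi_0$. The corresponding gallery from $\mathfrak c$ to $g^{-1}\mathfrak c$ therefore crosses no wall of $G_{Q,n}$. Hence $g^{-1}\mathfrak c$ and $x$ lie in the closed fundamental alcove of $G_{Q,n}$.

Suppose that a simple reflection $r$ moves a character $\chi'$ and that $w$ fixes $\chi'$. Whether the lengths go up or down, \eqref{E:rel} gives
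$$T_rT_w\ee_{\chi'}\doteq T_{rw}\ee_{\chi'}\doteq T_{rwr}T_r\ee_{\chi'}.$$
Applying this $k$ times, we see that $T_g:\ee_{\chi_0}\pi'\to\ee_\chi\pi'$ is a bijection that carries the action of $T_w$ to a multiple of that of $T_{gwg^{-1}}$, for $w\in W'_x$. Simple reflections correspond, by the position of $g^{-1}\mathfrak c$. The normalized generators correspond exactly, since they satisfy $(T-q)(T+1)=0$.

By (W2) and (W3), the pair $(x_0,\chi)$ thus contributes to (W1) precisely the orbits listed for $x$. Every vertex is $(W\ltimes Y_{Q,n})$-conjugate to such an $x$, and conjugate vertices give the same list.
\end{proof}

\subsection{Reduction for the upper bound}
What remains is a statement about root systems.

\begin{thm}\label{T:key}
Let $N$ be a nilpotent element for $\Gd$, with orbit $\OO^\vee$.
\begin{enumerate}
\item[(i)] If $x\in V$ and $\rho\in\Irr(W'_x)$ occurs in $H^*(\BB_N^{\Gd})$, then $\Sat\,\OO_{L_x}(\rho^\dag)\le d(\OO^\vee)$.
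\item[(ii)] Equality holds for some such pair $(x,\rho)$ with $x$ hyperspecial.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{SS:proof}. It detects orbits by means of the next lemma. We say that a power series lies in a homogeneous ideal if all its homogeneous terms do.

\begin{lm}\label{L:van}
Let $f$ be the numerator of a simple highest weight module killed by $J_\lambda$. Let $x\in V$, and let $N'\in\mathrm{Lie}\,L_x$ be a nilpotent element outside $\overline{\OO(\lambda)}$. Then the Taylor series of $f$ at $\hat x$ lies in $\II_{N'}^{L_x}$.
\end{lm}
\begin{proof}
Let $B\subset G_\C$ be the Borel subgroup, with nilradical $\mathfrak n\simeq(\mathfrak g/\mathfrak b)^*$. Filter the module starting from its highest weight vector. The associated graded module is the coordinate ring of a $B$-stable subscheme $S\subseteq\mathfrak n$ supported in $\overline{\OO(\lambda)}$.

On the Springer resolution $G_\C\times^B\mathfrak n$, write the equivariant $K$-class of the structure sheaf of $G_\C\times^BS$ as $\sum_{\beta\in X}c_\beta[\mathcal L_\beta]$. Here $\mathcal L_\beta$ is the line bundle induced by the character $\beta$ of $B$. Taking the character of $\C[S]$ shows that $f=e^\nu\sum c_\beta e^\beta$ for some $\nu\in W\lambda$.

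The variety $\BB_{N'}^{L_x}$ lies in the fibre of the resolution over $N'$. It is therefore disjoint from $G_\C\times^BS$, and it is fixed pointwise by $t=\exp\hat x$. So our class restricts to zero on it, $t$-equivariantly. Taking the trace of $t$ and the Chern character, we get
$$\sum_\beta c_\beta\,\beta(t)\,e^{c_1(\mathcal L_\beta)}=0\quad\text{in }H^*(\BB_{N'}^{L_x}).$$
The left side is the image of the Taylor series of $e^{-\nu}f$ at $\hat x$.
\end{proof}

\subsection{A substitute for the Weyl denominator}
Let $M$, $N$ and $\lambda$ be as in (K3). In the module given there, let $m_0$ span the lowest step $H^0$ of the filtration. It is fixed by $W_M$. Put $Z=\mathbb Hm_0$, let $\mathcal S$ be the space of local solutions of \eqref{E:KZ} for $Z$, and set
$$\FF=\{\Psi_{m_0}:\Psi\in\mathcal S\}.$$
If $N$ is regular in $M$, then $Z=\C m_0$ and $\FF$ is spanned by $\prod_{a\in R_M^+}\sinh(a/2)$.

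By (K1), every $f\in\FF$ is an exponential polynomial
\begin{equation}\label{E:exp}
f=\sum_{\nu\in W_M\lambda}c_\nu e^\nu,\qquad c_\nu\in\C[V_\C].
\end{equation}
Let $Z_j\subseteq Z$ be the span of the vectors $\tilde v_1\cdots\tilde v_i\,m_0$ with $i\le j$. It is stable under $W_M$. Equation \eqref{E:KZ} computes $\Psi$ on $Z_{j+1}$ from $\Psi$ on $Z_j$. Hence $\Psi\mapsto\Psi_{m_0}$ is an isomorphism $\mathcal S\to\FF$, and all solutions are meromorphic on $V_\C$, with poles only along the hyperplanes $a\in2\pi\sqrt{-1}\,\Z$.

At any point we may therefore expand a solution into homogeneous terms. We write $\ord$ for the lowest degree that occurs. Each step of the recursion lowers the order by at most one, so
\begin{equation}\label{E:ord}
\ord\Psi_m\ge\ord\Psi_{m_0}-j\qquad(m\in Z_j).
\end{equation}
Finally, an element $g\in W_M\ltimes2\pi\sqrt{-1}\,Y_{Q,n}$ with linear part $w$ acts on $\mathcal S$ by $(g\Psi)_m=\Psi_{w^{-1}m}\circ g^{-1}$. On $\FF$ this is the usual action on functions.

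\begin{prop}\label{P:KZ}
Let $x\in V$ and $W'=W'_x\cap W_M$, acting by affine reflections that fix $\hat x$.
\begin{enumerate}
\item[(i)] As a $W'$-module, $\FF^\dag$ embeds in $H^*(\BB_N^M)$.
\item[(ii)] If $\rho\in\Irr(W')$ occurs in $H^*(\BB_N^M)$, then every nonzero element of $P_{V_\C}(\rho^\dag)$ is the leading Taylor term at $\hat x$ of a function in $\FF$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $W'$ is the Weyl group of $R'=\{a\in R_M:a(x)\in\Z\}$. In coordinates centred at $\hat x$, the function $\frac12\coth(a/2)$ has polar part $1/a$ if $a\in R'$, and is holomorphic otherwise. So the leading term of a solution of \eqref{E:KZ} solves \eqref{E:rKZ}.

Filter $\mathcal S$ by $\min_m\ord\Psi_m$. Taking leading terms embeds $\operatorname{gr}\mathcal S$ equivariantly into the solution space of \eqref{E:rKZ}. Both spaces have dimension $\dim Z$, so this is an isomorphism. By (K2) we get $\FF^\dag\simeq Z|_{W'}$, which gives (i).

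For (ii), put $\sigma=\rho^\spe$ and $b=b(\sigma)$. By Lemma \ref{L:Spr}, the image of $\Sym^b(V_\C)$ in $H^{2b}(\BB_N^M)$ contains $\sigma$. By (K3) this image is a quotient of $Z_b$. We may thus write $Z=\sigma\oplus Z'$ as a $W'$-module, with $\sigma\subseteq Z_b$.

The solutions of \eqref{E:rKZ} that vanish on $Z'$ form a copy of $\sigma^\dag$. By Euler's identity and (S5), they are homogeneous of degree $b(\sigma^\dag)-b$. Lift them to a copy $\mathcal S'\subseteq\mathcal S$ of $\sigma^\dag$. For $0\ne\Psi\in\mathcal S'$ there is $m\in\sigma$ with $\ord\Psi_m=b(\sigma^\dag)-b$, and then \eqref{E:ord} gives
$$\ord\Psi_{m_0}\le b(\sigma^\dag).$$
But $\sigma^\dag$ does not occur among polynomials of smaller degree. Hence taking the leading term of $\Psi_{m_0}$ maps $\mathcal S'$ isomorphically onto $P_{V_\C}(\sigma^\dag)=P_{V_\C}(\rho^\dag)$.
\end{proof}

\begin{lm}\label{L:sum}
Suppose that $N$ is even in $M$. Then every $f\in\FF$ is a linear combination, with polynomial coefficients, of numerators of simple highest weight $\mathfrak g$-modules killed by $J_\lambda$.
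\end{lm}
\begin{proof}
For $f$ as in \eqref{E:exp} and $z\in V_\C$, put $f^z=\sum c_\nu(z)e^\nu$. The space $\FF^0=\{f^0:f\in\FF\}$ is a quotient of the $W_M$-module $\FF$. If $y\in2Y_{Q,n}$, then translation by $\hat y$ preserves $\FF$ and each $e^\nu$, because $2\lambda$ is a cocharacter of $\Gd$. So $f^{\hat y}\in\FF^0$. By Zariski density, $z\mapsto f^z$ is a polynomial map from $V_\C$ to $\FF^0$. As $f(z)=f^z(z)$, we obtain $\FF\subseteq\C[V_\C]\cdot\FF^0$. It suffices to treat $\FF^0$.

Let $C\subseteq\Gd$ be the connected centralizer of $\exp\hat\lambda$. Then $M$ is a Levi subgroup of $C$, the element $N$ is even in $C$, and $W^0_\lambda\subseteq W[\lambda]\subseteq W_C$. Let $U$ be the $W_C$-span of $\FF^0$. By Proposition \ref{P:KZ}(i) at $x=0$, together with (S5) and (S2), the module $U^\dag$ embeds in $H^*(\BB_N^C)$. So all constituents of $U\otimes\eps$ have Springer orbit at least the $C$-orbit of $N$.

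On the other hand, $U$ lies in the span of $\{e^{w\lambda}:w\in W_C\}$, which is $\Ind_{W^0_\lambda}^{W_C}\one$. By (S3), $U$ is the unique copy of $(j_{W^0_\lambda}^{W_C}\eps)\otimes\eps$ in this span. That copy consists of the functions
$$\sum_{w\in W_C}\eps(w)\,l(w\delta_\lambda)\,e^{w\lambda},\qquad l\text{ a linear form on }\Sym(V_\C).$$
Split such a sum over the cosets $w_1W[\lambda]=W[\nu]w_1$, where $\nu=w_1\lambda$. Each piece is $\pm\sum_{w\in W[\nu]}\eps(w)\,l(w\delta_\nu)\,e^{w\nu}$, which is of type $\sigma_\nu\otimes\eps$. Since $J_\nu=J_\lambda$, we conclude by (J).
\end{proof}

\subsection{Proof of Theorem \ref{T:key}}\label{SS:proof}
Choose a Levi subgroup $M\subseteq\Gd$ in which $N$ is distinguished, and hence even. After conjugation, $M$ contains the maximal torus and $N$ has a neutral element $2\lambda\in V^*$ in $\mathrm{Lie}\,M$. We use (S5) without further mention.

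(i) By Lemma \ref{L:Spr} we may assume that $\rho$ is special. Take $N'\in\OO_{L_x}(\rho^\dag)$, so that $\rho^\dag$ occurs in $H^*(\BB_{N'}^{L_x})$. By (S2) and Mackey's formula, after conjugating $(M,N,\lambda)$ by $W$, the restriction of $\rho$ to the parabolic subgroup $W'_x\cap W_M$ has a constituent $\rho_1$ that occurs in $H^*(\BB_N^M)$. Then $\rho_1^\dag$ occurs in $H^*(\BB_{N'}^{L_x})$, and Lemma \ref{L:Spr} gives
$$P_{V_\C}(\rho_1^\dag)\not\subseteq\II_{N'}^{L_x}.$$
By Proposition \ref{P:KZ}(ii), the Taylor series at $\hat x$ of some $f\in\FF$ is not in $\II_{N'}^{L_x}$. By Lemma \ref{L:sum}, the same is true for the numerator of some simple module killed by $J_\lambda$. Lemma \ref{L:van} now shows that $N'\in\overline{\OO(\lambda)}$, as required.

(ii) Choose $\mu\in V^*$ that is integral on $R^\vee$ and agrees with $\lambda$ on the roots of $M$. This is possible because a base of the roots of $M$ extends to a base of $R^\vee$. By Lemma \ref{L:int}, $W[\mu]=W'_x$ for a hyperspecial $x$. The group
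$$W_1=W[\mu]\cap W_M=W[\lambda]\cap W_M$$
is parabolic in both $W[\mu]$ and $W[\lambda]$.

Write $\delta_\lambda=\delta_M\delta'$, where $\delta_M$ collects the factors belonging to $M$. Let $\sigma_1\in\Irr(W_1)$ be generated by $\delta_M$. By (S3), $\sigma_1$ occurs in $H^*(\BB_N^M)$. It also occurs in $\sigma_\lambda$. Indeed, take a generic $W_M$-fixed point $z\in V^*$. Extracting the Taylor term of degree $\deg\delta_M$ at $z$ is $W_1$-equivariant and sends $\delta_\lambda$ to $\delta'(z)\delta_M\ne0$.

Take $N'\in d(\OO^\vee)$. By (J) and Lemma \ref{L:Spr}, $\sigma_\lambda^\dag$ occurs in $H^*(\BB_{N'}^{G_\C})$, and hence so does $\sigma_1^\dag$. Choose a $W[\mu]$-constituent $\rho^\dag$ of this cohomology that contains $\sigma_1^\dag$. Then $\OO_G(\rho^\dag)\ge d(\OO^\vee)$ by Lemma \ref{L:Spr}. Moreover $\rho\subseteq\Ind_{W_1}^{W[\mu]}\sigma_1$, so $\rho$ occurs in $H^*(\BB_N^{\Gd})$ by (S2) and Mackey's formula. Together with (i), this proves (ii). \qed

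\subsection{Upper bound and equalities}\label{SS:end}
We now prove Theorem \ref{T:main}. Put $\OO^\vee=\OO(\phi_\pi)$. The inequality \eqref{E:bound} follows from Proposition \ref{P:WF} and Theorem \ref{T:key}(i).

For the equalities, note that Theorem \ref{T:key} and Lemma \ref{L:Spr} give, for any orbits $\OO_1$ of $\Gd$ and $\OO_2$ of $G_\C$,
\begin{equation}\label{E:link}
\OO_2\le d(\OO_1)\iff
\begin{array}{l}
\text{there are $W'\in\mathscr W$ and a special $\sigma\in\Irr(W')$}\\
\text{with }\OO_1\le\OO_{\Gd}(\sigma)\text{ and }\OO_2\le\OO_G(\sigma^\dag).
\end{array}
\end{equation}
When $\tau=\one$, it suffices to find $W'\in\mathscr W$ and a special $\sigma\in\Irr(W')$ with
\begin{equation}\label{E:want}
\OO_{\Gd}(\sigma)=\OO^\vee,\qquad\OO_G(\sigma^\dag)\ge d(\OO^\vee).
\end{equation}
Indeed, $\sigma$ then occurs in $E_{\OO^\vee}\subseteq\Pi$, and Proposition \ref{P:WF} gives equality in \eqref{E:bound}.

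\subsubsection*{Type $A$}
Here $\tau=\one$ automatically, since for positive real $s$ the component group is trivial modulo the centre. We may treat each simple factor separately. Let $k$ be the common value of the $n_\alpha$, and let $c_1\ge c_2\ge\cdots$ be the columns of the partition $\mathfrak p$ of $\OO^\vee$. By the type $A$ formula of \cite{GLLS}, the $i$-th part of $d(\mathfrak p)$ is $c_{(i-1)k+1}+\cdots+c_{ik}$.

For $1\le j\le k$ let $\mathfrak p_j$ be the partition with columns $c_j,c_{j+k},\dots$, and let $x$ have $|\mathfrak p_j|$ coordinates equal to $j$. Then $x$ is hyperspecial and $W'_x=\prod_jS_{|\mathfrak p_j|}$. Take $\sigma=\boxtimes_jE_{\mathfrak p_j}$. Truncated induction adds partitions, so $\OO_{\Gd}(\sigma)=\sum_j\mathfrak p_j=\mathfrak p$ and $\OO_G(\sigma^\dag)=\sum_j\mathfrak p_j^\top=d(\mathfrak p)$. This is \eqref{E:want}.

\subsubsection*{Exceptional types}
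There is an isomorphism of based root systems $\vartheta:R^\vee\to\Phi$ such that $n_\beta=n_\alpha$ for $\beta=\vartheta(n_\alpha\alpha^\vee)$. If all $n_\alpha$ are equal, any isomorphism will do. Otherwise $n_\alpha$ is proportional to $(\alpha,\alpha)$, and we take $n_\alpha\alpha^\vee\mapsto\alpha$. This $\vartheta$ gives the identification of orbits in Theorem \ref{T:main}(ii).

The induced automorphism $\vartheta$ of $W$ comes from the Coxeter graph, so $\vartheta^2=1$. The linear map $\vartheta:V\to V^*$ takes the hyperspecial points onto the weights integral on $R^\vee$, and $\vartheta(W'_x)=W[\vartheta x]$. So $\vartheta$ preserves $\mathscr W$ by Lemma \ref{L:int}, and $\OO_{\Gd}(\sigma)=\OO_G(\vartheta\sigma)$. Replacing $\sigma$ by $\vartheta\sigma^\dag$ in \eqref{E:link} yields
\begin{equation}\label{E:sym}
\OO_2\le d(\OO_1)\iff\OO_1\le d(\OO_2).
\end{equation}

Now suppose that $\OO^\vee=d(\OO_0)$. Then $\OO_0\le d(\OO^\vee)$ by \eqref{E:sym}. By \eqref{E:link} we can choose $\sigma$ with
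$$\OO':=\OO_{\Gd}(\sigma)\ge\OO^\vee,\qquad\OO_G(\sigma^\dag)\ge d(\OO^\vee)\ge\OO_0.$$
The same $\sigma$ shows that $\OO_0\le d(\OO')$. Hence $\OO'\le d(\OO_0)=\OO^\vee$ by \eqref{E:sym}. Thus \eqref{E:want} holds, and Theorem \ref{T:main} is proved. \qed

\begin{rmk}
The equivalence \eqref{E:link} shows at once that $\dbv$ reverses the closure order. This recovers \cite[Theorem 1.1(i)]{GLLS}, which was an input in \cite{GW}.
\end{rmk}

\begin{thebibliography}{CMBO21}

\bibitem[AA07]{AA} P. Achar and A.-M. Aubert, \emph{Supports unipotents de faisceaux caract\`eres}, J. Inst. Math. Jussieu \textbf{6} (2007), 173--207.

\bibitem[BMSZ22]{BMSZ} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, \emph{Special unipotent representations of real classical groups: counting and reduction}, arXiv:2205.05266.

\bibitem[BV85]{BV} D. Barbasch and D. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. \textbf{121} (1985), 41--110.

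\bibitem[BBM89]{BBM} W. Borho, J.-L. Brylinski and R. MacPherson, \emph{Nilpotent orbits, primitive ideals, and characteristic classes}, Progr. Math. 78, Birkh\"auser, 1989.

\bibitem[BM83]{BM} W. Borho and R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983), 23--74.

\bibitem[Car85]{Car} R. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem[Che94]{Che} I. Cherednik, \emph{Integration of quantum many-body problems by affine Knizhnik--Zamolodchikov equations}, Adv. Math. \textbf{106} (1994), 65--95.

\bibitem[CK25]{CK} D. Ciubotaru and J.-L. Kim, \emph{The wavefront set: bounds for the Langlands parameter}, Math. Ann. (2025).

\bibitem[CMBO21]{CMBO} D. Ciubotaru, L. Mason-Brown and E. Okada, \emph{Wavefront sets of unipotent representations of reductive $p$-adic groups I}, arXiv:2112.14354.

\bibitem[GGK26]{GGK} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, J. Eur. Math. Soc. (2026).

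\bibitem[GLLS25]{GLLS} F. Gao, B. Liu, C.-H. Lo and F. Shahidi, \emph{Covering Barbasch--Vogan duality and wavefront sets of genuine representations}, arXiv:2511.14750.

\bibitem[GW26]{GW} F. Gao and R. Wang, \emph{Geometric wavefront sets of genuine Iwahori-spherical representations}, arXiv:2601.15670.

\bibitem[GWZ26]{GWZ} F. Gao, R. Wang and J. Zou, \emph{Wavefront sets for genuine representations of $\mathrm{GL}$-covers of Kazhdan--Patterson or Savin types}, arXiv:2604.01585.

\bibitem[HLLS24]{HLLS} A. Hazeltine, B. Liu, C.-H. Lo and F. Shahidi, \emph{On the upper bound of wavefront sets of representations of $p$-adic groups}, arXiv:2403.11976.

\bibitem[HW09]{HW} T. Howard and M. Weissman, \emph{Depth-zero representations of nonlinear covers of $p$-adic groups}, Int. Math. Res. Not. (2009), 3979--3995.

\bibitem[Jos85]{Jos} A. Joseph, \emph{On the associated variety of a primitive ideal}, J. Algebra \textbf{93} (1985), 509--523.

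\bibitem[KMP21]{KMP} J. Kamnitzer, M. McBreen and N. Proudfoot, \emph{The quantum Hikita conjecture}, Adv. Math. \textbf{390} (2021); arXiv:1807.09858.

\bibitem[KOW24]{KOW} E. Karasiewicz, E. Okada and R. Wang, \emph{The stable wave front set of theta representations}, arXiv:2411.02073.

\bibitem[Lus84]{Lu84} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, Princeton, 1984.

\bibitem[Lus88]{Lu88} G. Lusztig, \emph{Cuspidal local systems and graded Hecke algebras I}, Publ. Math. IH\'ES \textbf{67} (1988), 145--202.

\bibitem[Lus92]{Lu92} G. Lusztig, \emph{A unipotent support for irreducible representations}, Adv. Math. \textbf{94} (1992), 139--179.

\bibitem[Lus04]{Lu04} G. Lusztig, \emph{An induction theorem for Springer's representations}, Adv. Stud. Pure Math. \textbf{40} (2004), 253--259.

\bibitem[NPV02]{NPV} D. Nakano, B. Parshall and D. Vella, \emph{Support varieties for algebraic groups}, J. Reine Angew. Math. \textbf{547} (2002), 15--49.

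\bibitem[Opd95a]{Op1} E. Opdam, \emph{A remark on the irreducible characters and fake degrees of finite real reflection groups}, Invent. Math. \textbf{120} (1995), 447--454.

\bibitem[Opd95b]{Op2} E. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

\bibitem[Sav04]{Sav} G. Savin, \emph{On unramified representations of covering groups}, J. Reine Angew. Math. \textbf{566} (2004), 111--134.

\bibitem[SYZ26]{SYZ} P. Shan, W. Yan and Q. Zhao, \emph{Associated varieties of simple affine vertex algebras at rational levels}, arXiv:2606.08990.

\bibitem[Tay16]{Tay} J. Taylor, \emph{Generalized Gelfand--Graev representations in small characteristics}, Nagoya Math. J. \textbf{224} (2016), 93--167.

\end{thebibliography}

\end{document}
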